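\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{c-example}[theorem]{Counter-example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PreOrd}{\mathsf{PreOrd}}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Transitive closures in a pretopos: a transfer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borceux, Campanini and Gran introduced $\tau$-pretoposes, the pretoposes with transitive closures, in order to construct cokernels in the stable category of internal preorders. We prove a transfer principle for these categories. Suppose that closures are preserved by pullback, as they are in elementary toposes and in $\sigma$-pretoposes. Then an implication between positive existential formulas with transitive closures holds as soon as it holds for finite sets, provided the closures in its conclusion are taken over single variables. This yields a finite and complete list of axioms, in the language of categories, for the positive calculus of relations with transitive closure. We also show that Kleene's axioms are incomplete for this calculus in its own language, even when all closure-free laws are added. In an arbitrary $\tau$-pretopos the principle holds for conclusions built from regular expressions. Counter-examples show that the restrictions on the conclusions cannot be dropped.
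\end{abstract}

\maketitle

\section*{Introduction}

Facchini and Finocchiaro \cite{FF} attached to the category of preordered sets a pointed category, the \emph{stable category}, in which equivalence relations and partial orders form a torsion theory. Borceux, Campanini and Gran \cite{BCG} carried the construction over to the category $\PreOrd(\C)$ of internal preorders in a pretopos $\C$, and its universal property was then studied in \cite{BCG2,BCG3,BC}. One aim of the construction is to be able to compute with kernels and cokernels. Kernels only involve finite limits, but the cokernel of $f\colon (A,\rho)\to(B,\sigma)$ is described by the transitive closure of $\sigma\cup f(\rho)^\circ$. This led in \cite{BCG} to the notion of a \emph{$\tau$-pretopos}, a pretopos in which transitive closures exist. Elementary toposes, $\sigma$-pretoposes and the category $\mathsf{CHaus}$ of compact Hausdorff spaces are all examples.

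Computing in a $\tau$-pretopos is harder than computing in a pretopos. An inclusion between subobjects built from finite limits, images and finite unions can be checked on sets, by the completeness of coherent logic. That theorem says nothing about closures. Write $R^*$ for the smallest preorder containing $R$, and consider the inclusion
\begin{equation}\tag{C}\label{cycle}
R^*\cap (R^\circ)^*\ \le\ \bigl(R\cap (R^\circ)^*\bigr)^* .
\end{equation}
It says that the torsion part of $R^*$ is generated by the pairs of $R$ that it contains. For sets one proves it by following a path. In a $\tau$-pretopos there may be no path to follow, and \eqref{cycle} is in fact false in $\mathsf{CHaus}$.

The present work shows how much of the set-theoretic calculus survives. We consider formulas built from atomic ones by $\wedge$, $\vee$, $\exists$ and transitive closure. Our main result (Theorem \ref{main}) concerns an implication $\varphi\Rightarrow\psi$ where $\varphi$ is arbitrary and the closures in $\psi$, which may be nested and may have parameters, are taken over single variables. \emph{If such an implication holds for finite sets, it holds in every coherent category whose closures are preserved by pullback.} More precisely, it can be derived in coherent logic from the three rules saying that $R^*$ is a preorder containing $R$, and one rule saying that it is the smallest. If closures over pairs are allowed in $\psi$, the statement fails in some elementary topos (Counter-example \ref{pairs}). In an arbitrary $\tau$-pretopos it remains true for conclusions built from regular expressions, when the closures in $\varphi$ have no parameters (Theorem \ref{main2}).

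The same question has a long history in the algebra of relations. Complete systems of axioms are known for regular expressions \cite{Krob,Kozen,Boffa}, for regular expressions with opposites \cite{EB}, and for regular expressions with intersections when opposites and the identity are excluded \cite{DP}. The closure-free calculus is completely axiomatized once products of objects are available \cite{FS,BDS}. The calculus with all these operations together is decidable \cite{Nak}, and its axiomatization is recorded as an open problem in \cite{Pous}; we know of no earlier complete system for it. In Section \ref{Relations} we show that the obvious candidate fails: \eqref{cycle} does not follow from Kleene's axioms and all the closure-free laws. We also show that Kleene's axioms do suffice for relations in a coherent category. This solves the problem in the language of categories. It leaves open whether finitely many further axioms suffice in the language of binary relations alone.

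The method is a positive, proof-theoretic form of the composition method of Feferman and Vaught \cite{FV}. Courcelle \cite{Cou} used finiteness properties of this kind to decide implications between recursive queries on sets, and Gheerbrant and ten Cate \cite{GtC} used composition to axiomatize classical transitive closure logic on finite trees. Here there is no negation and no restriction on the structures, and each composition step has to be derivable. The last section returns to the stable category, where the theorem gives a way of chasing finite diagrams of preorders.

\section{Preliminary notions}

We refer to \cite{Elep} for coherent categories and pretoposes. A relation from $X$ to $Y$ is a subobject of $X\times Y$. We write $RS$ for the composite ``first $R$, then $S$'', $R^\circ$ for the opposite relation, $\Delta$ for the diagonal and $\Eq(g)$ for the kernel pair of a morphism $g$. A morphism is identified with its graph.

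The \emph{closure} $R^*$ of a relation $R$ on $X$ is the smallest preorder on $X$ containing $R$, when it exists. A coherent category \emph{has closures} if $R^*$ always exists. This is the case in a $\tau$-pretopos, where $R^*$ is the transitive closure of $\Delta\cup R$.

A morphism of $\PreOrd(\C)$ is \emph{trivial} if it factors through a discrete preorder. The notions of $\Z$-kernel, $\Z$-cokernel and short $\Z$-exact sequence are the usual ones, with trivial morphisms in place of zero morphisms. The following facts will only be used in Section \ref{Exact}.

\begin{Prop}[{\cite[Lemma 1.3, Propositions 7.3 and 7.5, Theorem 7.14]{BCG}}]\label{recall}
Let $\C$ be a $\tau$-pretopos and $f\colon(A,\rho)\to(B,\sigma)$ a morphism in $\PreOrd(\C)$.
\begin{enumerate}
\item The $\Z$-kernel of $f$ is $(A,\rho\cap\Eq(f))\to(A,\rho)$.
\item The $\Z$-cokernel $q\colon(B,\sigma)\to(Q,\tau)$ of $f$ is the quotient of $B$ by $(f(\rho)\cup f(\rho)^\circ)^*$, with the preorder determined by $q^{-1}(\tau)=(\sigma\cup f(\rho)^\circ)^*$.
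\item The functor $\Sigma\colon\PreOrd(\C)\to\mathsf{Stab}(\C)$ to the stable category sends short $\Z$-exact sequences to short exact sequences.
\end{enumerate}
\end{Prop}

The torsion-free reflection $\eta_Q\colon Q\to F(Q)$ of $(Q,\tau)$ is the quotient by $\tau\cap\tau^\circ$, and $\tau$ is the inverse image of the order of $F(Q)$ \cite{FFG}.

\section{Universal closures}

\noindent{\bf Convention.} In this section $\C$ is a coherent category with closures.
\medskip

Let $g\colon X\to I$ and $h\colon J\to I$ be morphisms and let $R\le\Eq(g)$. Pulling back along $h$ gives a relation $R_J$ on $X\times_IJ$, consisting of the pairs $((x,j),(x',j))$ with $x\mathrel Rx'$. Since $\Eq(g)$ is a preorder, we also have $R^*\le \Eq(g)$.

\begin{definition}
Closures in $\C$ are \emph{universal} if $(R^*)_J=(R_J)^*$ for all such $g$, $h$ and $R$. We say that $\C$ satisfies \emph{Kleene's rule} if $RS\le S$ implies $R^*S\le S$, for every relation $R$ on an object $X$ and every relation $S$ from $X$ to another object.
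\end{definition}

\begin{Prop}\label{kleene}
If $\C$ satisfies Kleene's rule, then its closures are universal.
\end{Prop}

\begin{proof}
The relation $(R^*)_J$ is a preorder containing $R_J$, so $(R_J)^*\le(R^*)_J$. For the converse, let $\pi\colon X\times_IJ\to X$ be the projection and put $S=\pi^\circ(R_J)^*$. From $R\le\Eq(g)$ we get $R\pi^\circ=\pi^\circ R_J$. Hence $RS\le S$, and so $R^*\pi^\circ\le R^*S\le S$. As $(R_J)^*$ does not change the coordinate in $J$, this inclusion says that $x\mathrel{R^*}x'$ implies $(x,j)\mathrel{(R_J)^*}(x',j)$ whenever $g(x)=h(j)$.
\end{proof}

\begin{examples}\label{examples}
A $\sigma$-pretopos satisfies Kleene's rule, because $R^*=\bigcup_nR^n$ and composition preserves countable unions. So does any Heyting category with closures: there $RS\le S$ means that $R$ is contained in the preorder
$$\{(x,x')\mid \forall y\ (x'\mathrel Sy\Rightarrow x\mathrel Sy)\}.$$
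This covers all elementary toposes, which have closures by \cite[Proposition 7.7]{BCG}, and in particular the category of finite sets.
\end{examples}

In $\mathsf{CHaus}$ the closure of a relation is the smallest closed preorder containing it, a construction familiar from Auslander's generalized recurrence \cite{Aus}.

\begin{c-example}\label{chaus}
In $\mathsf{CHaus}$ closures are not universal, and \eqref{cycle} fails.
\end{c-example}

\begin{proof}
On $X=[0,1]\times[-1,1]$ consider the closed relation
$$R=\{((s,t),(s',t))\mid \min(0,t)\le s'-s\le\max(0,t)\}.$$
The set of pairs $((s,t),(s',t))$ with $t(s'-s)\ge0$ is a closed preorder containing $R$. Those with $t\neq0$ are joined by finite $R$-paths, and those with $t=0$ are limits of these. This set is therefore $R^*$. On the segment $t=0$ the relation $R$ is the diagonal while $R^*$ is indiscrete, so closures are not universal. Moreover $R^*\cap(R^\circ)^*$ is indiscrete on this segment, whereas $R\cap(R^\circ)^*=\Delta$.
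\end{proof}

\section{Formulas and derivations}

A \emph{signature} consists of a finite category $\D$, whose objects are called sorts, and of finitely many relation symbols, each with a list of sorts. A \emph{structure} in $\C$ is a functor $\D\to\C$ together with a subobject of the appropriate product for each relation symbol. A \emph{finite structure} is a structure in the category of finite sets.

A \emph{term} is an expression $f(x)$, where $x$ is a variable and $f$ is an arrow of $\D$ whose domain is the sort of $x$. We identify $1(x)$ with $x$ and $g(f(x))$ with $(gf)(x)$. A \emph{context} is a finite list of distinct variables; there are finitely many terms in each context.

\emph{Formulas} are built from $\top$, $\bot$ and the atomic formulas (equalities, and relation symbols applied to terms) by $\wedge$, $\vee$, $\exists$ and one more operation. Let $\bar u$ and $\bar v$ be disjoint contexts with the same list of sorts, and let $\bar s$, $\bar t$ be lists of terms of these sorts. From a formula $\chi(\bar u,\bar v)$ we form the \emph{closure} $\chi^*(\bar s,\bar t)$, in which the variables $\bar u,\bar v$ of $\chi$ become bound. The length of $\bar u$ is its \emph{arity}, and the other free variables of $\chi$ are its \emph{parameters}. A formula is \emph{monadic} if all its closures have arity $1$.

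In sets, $\chi^*(\bar s,\bar t)$ says that a finite $\chi$-path, possibly of length $0$, leads from $\bar s$ to $\bar t$. Homomorphisms of structures therefore preserve all formulas.

\begin{definition}
We write $\varphi\vdash\psi$ if this sequent can be derived, in the context at hand, by the rules of coherent logic \cite[D1.3]{Elep}, applied to all formulas, and by the following ones.
\begin{itemize}
\item[(A)] $\top\vdash\chi^*(\bar u,\bar u)$, \ \ $\chi(\bar u,\bar v)\vdash\chi^*(\bar u,\bar v)$, \ \ $\chi^*(\bar u,\bar v)\wedge\chi^*(\bar v,\bar w)\vdash\chi^*(\bar u,\bar w)$.
\item[(B)] Let $\gamma$ have context $\bar z$, and let $\chi,\theta$ have context $\bar z,\bar u,\bar v$. From
$$\gamma\vdash\theta(\bar u,\bar u),\qquad \gamma\wedge\chi(\bar u,\bar v)\vdash\theta(\bar u,\bar v),\qquad \gamma\wedge\theta(\bar u,\bar v)\wedge\theta(\bar v,\bar w)\vdash\theta(\bar u,\bar w)$$
infer $\gamma\wedge\chi^*(\bar u,\bar v)\vdash\theta(\bar u,\bar v)$.
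\end{itemize}
This is the \emph{full calculus}. In the \emph{restricted calculus} closures have no parameters, and (B) is only used with $\bar z$ empty and $\gamma=\top$. Two formulas are \emph{equivalent} if each can be derived from the other.
\end{definition}

In the full calculus, the choice $\theta=\xi^*(\bar u,\bar v)$ in (B) shows that
\begin{equation}\label{mon}
\gamma\wedge\chi\vdash\xi\quad\text{implies}\quad\gamma\wedge\chi^*(\bar u,\bar v)\vdash\xi^*(\bar u,\bar v).
\end{equation}

Given a structure in a coherent category with universal closures, we interpret formulas as usual, with one additional clause. Let $Z$ and $U$ be the products corresponding to $\bar z$ and $\bar u$. The subobject $\sem\chi$ of $U\times U\times Z$ is a relation on $U\times Z$ contained in the kernel pair of the projection to $Z$. Its closure is again a subobject of $U\times U\times Z$, and $\sem{\chi^*(\bar s,\bar t)}$ is the inverse image of this closure along $\langle\bar s,\bar t,1\rangle\colon Z\to U\times U\times Z$.

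A closure without parameters can be interpreted in any coherent category with closures, by taking the closure of $\sem\chi\le U\times U$. The two interpretations agree when closures are universal. We say that $\varphi$ \emph{implies} $\psi$ in a structure if $\sem\varphi\le\sem\psi$.

\begin{lemma}\label{sound}
The full calculus is sound in every coherent category with universal closures. The restricted calculus is sound in every coherent category with closures.
\end{lemma}

\begin{proof}
In the first case, induction on formulas shows that substitution is interpreted by inverse image; universality gives the step for closures. The rules of coherent logic are therefore sound, and (A) is clear. The premises of (B) say that the pullback of $\sem\theta$ along $\sem\gamma\to Z$ is a preorder containing the pullback of $\sem\chi$. By universality it contains the pullback of the closure of $\sem\chi$.

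In the second case each closure behaves as an additional relation symbol, and (A) and (B) express the definition of $R^*$.
\end{proof}

\noindent{\bf Convention.} Until the end of Section \ref{Types}, the symbol $\vdash$ refers to either calculus, fixed once and for all, and formulas are those of that calculus.

\begin{lemma}\label{canonical}
Let $\delta$ be a conjunction of atomic formulas in a context $\bar z$. There is a finite structure $G_\delta$, with a valuation of $\bar z$ satisfying $\delta$, such that $\delta\vdash\psi$ for every formula $\psi$ true at this valuation.
\end{lemma}

\begin{proof}
The elements of $G_\delta$ are the terms in $\bar z$, with $t$ and $t'$ identified when $\delta\vdash t=t'$. A relation symbol $R$ holds of $\bar t$ when $\delta\vdash R(\bar t)$. We argue by induction on the number of logical operations in $\psi$. The atomic case holds by definition, and $\wedge$, $\vee$ are immediate. A witness for $\exists$ is a term. A witness for a closure is a finite path of lists of terms; each step is derivable by induction, and (A) joins the steps.
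\end{proof}

\section{Types and gluing}\label{Types}

Let $\bar z,\bar x,\bar y$ be disjoint contexts. Consider a finite structure $G_1$ with a valuation of $\bar z,\bar x$, and a finite structure $G_2$ with a valuation of $\bar z,\bar y$. We call them the two \emph{sides}. Their \emph{gluing} $G$ is the quotient of $G_1\amalg G_2$ that identifies, for each term in $\bar z$, its values on the two sides. Each relation symbol is interpreted in $G$ by the union of the images of its two interpretations. Thus $G$ is a finite structure with a valuation of $\bar z,\bar x,\bar y$, and both maps $G_i\to G$ are homomorphisms.

An element of $G_i$ is \emph{shared} if it is the value of a term in $\bar z$, and \emph{named} if it is the value of a term in the context of side $i$. An element which is not shared is identified with no other element. Since a term has only one variable, every term in $\bar z,\bar x,\bar y$ belongs to one of the sides.

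\begin{lemma}\label{atomic}
Let $\gamma_0$ be the conjunction of the atomic formulas true in $G_1$ and of those true in $G_2$.
\begin{enumerate}
\item An element of $G_i$ whose image in $G$ is the value of a term is named.
\item If $\psi$ is an atomic formula true in $G$, then $\gamma_0\vdash\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ A shared element is named. An element which is not shared is alone in its class, so it is itself the value of the given term.

$(2)$ Suppose that $t=t'$ holds in $G$. The values of $t$ and $t'$ in $G_1\amalg G_2$ are joined by a chain of elementary identifications, given by terms $s_1,\dots,s_n$ in $\bar z$. Each of the equalities $t=s_1$, $s_1=s_2$, \dots, $s_n=t'$ then holds on one of the sides (for $n=0$, read $t=t'$). Hence $\gamma_0\vdash t=t'$.

Suppose that $R(\bar t)$ holds in $G$. It comes from a tuple satisfying $R$ in some $G_i$, and by $(1)$ this tuple is named by terms $\bar t'$. So $R(\bar t')$ is a conjunct of $\gamma_0$, and $\gamma_0\vdash\bar t=\bar t'$ by the previous case.
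\end{proof}

Let $\Psi$ be a class of formulas which is invariant under renaming of variables and has, in each context, finitely many members up to equivalence. The \emph{type} $\tp(G)$ of a finite structure with a valuation of $\bar z$ is the conjunction of the members of $\Psi$ in the context $\bar z$ that are true in $G$, one from each equivalence class. There are finitely many types in each context.

\begin{definition}
Such a class $\Psi$ is a \emph{test class} if, for every gluing $G$ of $G_1$ and $G_2$,
$$\tp(G_1)\wedge\tp(G_2)\vdash\tp(G).$$
\end{definition}

\begin{Prop}\label{approx}
Let $\psi$ belong to a test class and let $\varphi$ be any formula. If $\varphi$ implies $\psi$ in every finite structure, then $\varphi\vdash\psi$.
\end{Prop}

\begin{proof}
For a formula $\varphi$ in a given context, let $\varphi^\sharp$ be the disjunction of the types of all finite structures with a valuation satisfying $\varphi$. This is a finite disjunction. Our assumption gives $\varphi^\sharp\vdash\psi$, so it suffices to prove that
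\begin{equation}\label{sharp}
\varphi\vdash\varphi^\sharp
\end{equation}
for every formula in every context. We use two observations.
\begin{itemize}
\item[(a)] Let $\varphi_1$ have context $\bar z,\bar x$ and $\varphi_2$ context $\bar z$. If $\varphi_1$ implies $\varphi_2$ in all finite structures, then $\varphi_1^\sharp\vdash\varphi_2^\sharp$. Indeed, the type of a valuation entails the type of its restriction to $\bar z$.
\item[(b)] Let $\varphi_1$ have context $\bar z,\bar x$ and $\varphi_2$ context $\bar z,\bar y$. Then $\varphi_1^\sharp\wedge\varphi_2^\sharp\vdash(\varphi_1\wedge\varphi_2)^\sharp$. Indeed, if $G_i$ satisfies $\varphi_i$ for $i=1,2$, their gluing satisfies both formulas, and its type follows from $\tp(G_1)\wedge\tp(G_2)$.
\end{itemize}

We argue by induction on $\varphi$. Property \eqref{sharp} is invariant under equivalence, by Lemma \ref{sound}. It is trivial for $\bot$. It holds for a conjunction $\delta$ of atomic formulas, including $\top$, because $\delta\vdash\tp(G_\delta)$ by Lemma \ref{canonical}. It passes to disjunctions and existential quantifications by (a), and to conjunctions by (b). It passes to larger contexts by (b) with $\varphi_2=\top$.

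It remains to treat a closure. With $\bar u,\bar v$ fresh, $\chi^*(\bar s,\bar t)$ is equivalent to
$$\exists\bar u\,\exists\bar v\ \bigl(\bar u=\bar s\wedge\bar v=\bar t\wedge\chi^*(\bar u,\bar v)\bigr).$$
So it suffices to consider $\chi^*(\bar u,\bar v)$ in the context $\bar z,\bar u,\bar v$, where $\bar z$ lists the parameters. Put $\theta(\bar u,\bar v)=\chi^*(\bar u,\bar v)^\sharp$. The atomic case, the induction hypothesis and (a) give
$$\bar u=\bar v\ \vdash\ (\bar u=\bar v)^\sharp\ \vdash\ \theta(\bar u,\bar v),\qquad \chi\ \vdash\ \chi^\sharp\ \vdash\ \theta(\bar u,\bar v).$$
Gluing along $\bar z,\bar v$, we get from (b) and then (a)
$$\theta(\bar u,\bar v)\wedge\theta(\bar v,\bar w)\ \vdash\ \bigl(\chi^*(\bar u,\bar v)\wedge\chi^*(\bar v,\bar w)\bigr)^\sharp\ \vdash\ \theta(\bar u,\bar w).$$
Rule (B) with $\gamma=\top$ now yields $\chi^*(\bar u,\bar v)\vdash\theta(\bar u,\bar v)$. In the restricted calculus $\bar z$ is empty, so this use of (B) is allowed.
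\end{proof}

\section{The transfer theorem}

\noindent{\bf Convention.} In this section $\vdash$ refers to the full calculus.
\medskip

We need a measure of complexity for monadic formulas that does not grow when a path is cut into pieces. For this we treat a closure and the two quantifiers at its ends as a single operation. If $u,v$ are variables of the same sort, we put
$$\langle\alpha\mid\chi\mid\beta\rangle\ =\ \exists u\,\exists v\ \bigl(\alpha(u)\wedge\chi^*(u,v)\wedge\beta(v)\bigr),$$
where $v$ is not free in $\alpha$ and $u$ is not free in $\beta$. All three formulas may have other free variables.

Let $\Psi_0$ consist of the finite $\wedge,\vee$-combinations of atomic formulas. Let $\Psi_{k+1}$ consist of the finite $\wedge,\vee$-combinations of members of $\Psi_k$ and of formulas $\langle\alpha\mid\chi\mid\beta\rangle$ with $\alpha,\chi,\beta\in\Psi_k$. The formulas $\exists u\,\alpha$ and $\chi^*(s,t)$ are equivalent to $\langle\alpha\mid\bot\mid\top\rangle$ and $\langle u=s\mid\chi\mid v=t\rangle$, respectively. By \eqref{mon}, closures respect equivalence. Hence every monadic formula is equivalent to a member of some $\Psi_k$.

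\begin{lemma}\label{test}
Each $\Psi_k$ is a test class.
\end{lemma}

\begin{proof}
Finiteness in each context follows by induction on $k$: there are finitely many sorts and atomic formulas, the operation $\langle-\mid-\mid-\rangle$ respects equivalence, and a finitely generated distributive lattice is finite. Write $\tp_k$ for types with respect to $\Psi_k$.

We prove the gluing property by induction on $k$, for all gluings at once. The case $k=0$ follows from Lemma \ref{atomic}. Assume it for $k$, let $G$ be the gluing of $G_1$ and $G_2$, and put
$$\gamma=\tp_{k+1}(G_1)\wedge\tp_{k+1}(G_2).$$
Then $\gamma$ entails $\tp_k(G_1)$ and $\tp_k(G_2)$, hence every member of $\Psi_k$ true in $G$. It remains to derive from $\gamma$ a formula $\langle\alpha\mid\chi\mid\beta\rangle$ true in $G$, with $\alpha,\chi,\beta\in\Psi_k$.

Choose a $\chi$-path in $G$ from an element satisfying $\alpha$ to an element satisfying $\beta$. Represent its vertices by elements $d_0,\dots,d_n$ of $G_1\amalg G_2$, and cut this sequence into maximal blocks of consecutive elements lying on the same side. For $d\in G_i$, let $[d](u)$ be the $\Psi_k$-type of $G_i$ with its valuation extended by $u\mapsto d$. Define $[d,d'](u,v)$ in the same way for $d,d'\in G_i$. For a block $b=(d_p,\dots,d_q)$ in $G_i$, put
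$$\chi_b=\bigvee_{p\le l<q}[d_l,d_{l+1}].$$
The formula $\langle[d_p]\mid\chi_b\mid[d_q]\rangle$ belongs to $\Psi_{k+1}$, only has free variables of side $i$, and is true in $G_i$. Therefore
\begin{equation}\label{block}
\gamma\ \vdash\ \exists u\,\exists v\ \bigl([d_p](u)\wedge\chi_b^*(u,v)\wedge[d_q](v)\bigr).
\end{equation}

Now apply the induction hypothesis to the same two structures, with their valuations extended by one or two vertices of the path. At the ends of the path we obtain
\begin{equation}\label{ends}
\gamma\wedge[d_0](u)\vdash\alpha(u),\qquad\gamma\wedge[d_n](v)\vdash\beta(v).
\end{equation}
When $d_q$ ends a block and $d_{q+1}$ begins the next one, these elements lie on opposite sides, and we obtain
\begin{equation}\label{hop}
[d_q](u)\wedge[d_{q+1}](v)\vdash\chi(u,v).
\end{equation}
Inside a block $b$ we obtain $\gamma\wedge[d_l,d_{l+1}](u,v)\vdash\chi(u,v)$ for each step. Thus $\gamma\wedge\chi_b\vdash\chi$, and \eqref{mon} gives
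\begin{equation}\label{inside}
\gamma\wedge\chi_b^*(u,v)\vdash\chi^*(u,v).
\end{equation}

Under the hypothesis $\gamma$, introduce witnesses $u_j,v_j$ of \eqref{block} for the $j$-th block, $1\le j\le m$. By \eqref{ends}, \eqref{hop} and \eqref{inside} we have $\alpha(u_1)$ and $\beta(v_m)$, together with all the $\chi(v_j,u_{j+1})$ and all the $\chi^*(u_j,v_j)$. The rules (A) give $\chi^*(u_1,v_m)$, and hence $\langle\alpha\mid\chi\mid\beta\rangle$.
\end{proof}

\begin{theorem}\label{main}
Let $\varphi$ and $\psi$ be formulas in the same context, with $\psi$ monadic. The following conditions are equivalent:
\begin{enumerate}
\item $\varphi$ implies $\psi$ in every finite structure;
\item $\varphi\vdash\psi$;
\item $\varphi$ implies $\psi$ in every structure in every coherent category with universal closures.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ We may assume that $\psi\in\Psi_k$ for some $k$. Apply Lemma \ref{test} and Proposition \ref{approx}.

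$(2)\Rightarrow(3)$ This is Lemma \ref{sound}.

$(3)\Rightarrow(1)$ Closures of finite sets are universal.
\end{proof}

\begin{remark}
Derivations and finite counter-models can both be enumerated, so these conditions are decidable. For structures in sets, decidability goes back to \cite{Cou}.
\end{remark}

\begin{c-example}\label{pairs}
There are a monadic formula $\varphi$ and a formula $\psi$, whose closures have arity $2$ and no parameters, such that $\varphi$ implies $\psi$ in all structures in sets, but not in some structure in an elementary topos.
\end{c-example}

\begin{proof}
A \emph{linear grammar} has productions of the forms $A\to wBw'$ and $A\to w$, where $A,B$ are nonterminals and $w,w'$ are words. It is undecidable whether such a grammar generates all words \cite{BB}. The grammars that omit a word can be enumerated, so those that omit none cannot.

Given a linear grammar, take one sort and a binary relation symbol for each letter. A word then denotes a composite relation. Let $\varphi(x,y)$ be the closure of the union of the letters. A production $A\to wBw'$ defines a relation on pairs, relating $(x,y)$ to $(x',y')$ when $w(x,x')\wedge w'(y',y)$. The sequences of productions leading from the start symbol to $A$ form a regular language. A regular expression for it, read in these relations, is a formula $\pi_A(x,y,x',y')$ with closures of arity $2$. Put
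$$\psi(x,y)=\bigvee_{A\to w}\exists x'\,\exists y'\ \bigl(\pi_A(x,y,x',y')\wedge w(x',y')\bigr).$$
In sets, $\psi$ says that some walk from $x$ to $y$ spells a generated word. Testing on the path that spells a given word, we see that $\varphi$ implies $\psi$ in sets exactly when all words are generated.

On the other hand, the assertion that $\varphi$ implies $\psi$ in every structure in a topos is a first-order sentence about that topos, computable from the grammar. Elementary toposes are finitely axiomatizable, so the grammars for which it holds in all of them can be enumerated. They therefore form a proper subclass of the grammars generating all words.
\end{proof}

\section{The case of an arbitrary $\tau$-pretopos}

\noindent{\bf Convention.} In this section $\vdash$ refers to the restricted calculus.
\medskip

The \emph{letters} are the binary relation symbols, the arrows of $\D$, and the opposites of both. \emph{Regular expressions} are built from letters, empty relations and diagonals by union, composition and closure, whenever the sorts match. A regular expression $r$ has a language $L(r)$, and defines a formula $r(x,y)$ whose closures have no parameters. In sets, $r(x,y)$ holds when some walk from $x$ to $y$ spells a word of $L(r)$. A \emph{path formula} is built by $\wedge$, $\vee$ and $\exists$ from $\top$, $\bot$, atomic formulas and formulas $r(t,t')$.

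The next lemma is a variant of the factor theory of regular languages \cite{Conway}. We write $r\le r'$ for $r(x,y)\vdash r'(x,y)$.

\begin{lemma}\label{factors}
Every regular expression $r$ belongs to a finite set $\mathcal F(r)$ of regular expressions with the following property. If $m\in\mathcal F(r)$ and $w'w''\in L(m)$, there are $m',m''\in\mathcal F(r)$ with $w'\in L(m')$, $w''\in L(m'')$ and $m'm''\le m$.
\end{lemma}

\begin{proof}
For a letter, an empty relation or a diagonal, take $r$ together with the diagonals of all sorts. Then put
\begin{align*}
\mathcal F(r\cup s)&=\mathcal F(r)\cup\mathcal F(s)\cup\{r\cup s\},\\
\mathcal F(rs)&=\mathcal F(r)\cup\mathcal F(s)\cup\{mn\mid m\in\mathcal F(r),\ n\in\mathcal F(s)\},\\
\mathcal F(r^*)&=\mathcal F(r)\cup\{r^*\}\cup\{mr^*n\mid m,n\in\mathcal F(r)\}.
\end{align*}
The case of a union is clear. A word of $L(mn)$ is cut either in its first part or in its second part, and we use $m'$ and $m''n$, or $mn'$ and $n''$. A word of $L(mr^*n)$ is treated in the same way, unless it is cut in a factor belonging to $L(r)$. In that case we use $mr^*r'$ and $r''r^*n$, where $r'r''\le r$, and we note that $r^*rr^*\le r^*$ by (A). Finally $r^*$ is equivalent to $\Delta r^*\Delta$.
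\end{proof}

\begin{theorem}\label{main2}
Let $\varphi$ be a formula whose closures have no parameters, and let $\psi$ be a path formula. If $\varphi$ implies $\psi$ in every finite structure, then it does so in every coherent category with closures, and in particular in every $\tau$-pretopos.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the union of the sets $\mathcal F(r)$ for the expressions $r$ occurring in $\psi$. Let $\Phi_0$ consist of the finite $\wedge,\vee$-combinations of atomic formulas and of formulas $m(t,t')$ with $m\in\mathcal F$. Let $\Phi_{k+1}$ consist of the finite $\wedge,\vee$-combinations of formulas $\alpha$ and $\exists u\,\alpha$ with $\alpha\in\Phi_k$. Each $\Phi_k$ is finite in each context up to equivalence, and one of them contains $\psi$. By Proposition \ref{approx} and Lemma \ref{sound}, it suffices to show that they are test classes.

For $k=0$, let $\gamma$ be the conjunction of the types of the two sides of a gluing $G$. Atomic formulas are covered by Lemma \ref{atomic}. Suppose that a walk in $G$ from the value of $t$ to the value of $t'$ spells a word of $L(m)$, with $m\in\mathcal F$. We prove $\gamma\vdash m(t,t')$ by induction on its length.

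If the length is $0$, then $\gamma\vdash t=t'$ by Lemma \ref{atomic}, and $\top\vdash m(x,x)$ by Lemma \ref{canonical}. Otherwise lift each edge of the walk to one of the sides. If the lifted edges form a walk in a single $G_i$, its ends are named by terms $s,s'$, by Lemma \ref{atomic}. Then $\gamma$ entails $m(s,s')$, $s=t$ and $s'=t'$, and we are done. If they do not, two consecutive lifted edges meet in $G$ at the common image of two distinct elements. These elements are shared, so the vertex in question is the value of a term $s$. Cut the word there and choose $m',m''$ by Lemma \ref{factors}. By induction $\gamma\vdash m'(t,s)\wedge m''(s,t')$, whence $\gamma\vdash m(t,t')$.

For the step from $k$ to $k+1$, suppose that $\exists u\,\alpha$ holds in $G$ with $\alpha\in\Phi_k$. Represent a witness by $d\in G_i$, and let $[d](u)$ be its $\Phi_k$-type in $G_i$. The $\Phi_{k+1}$-type of $G_i$ entails $\exists u\,[d](u)$. By the induction hypothesis, $[d](u)$ and the type of the other side together entail $\alpha(u)$.
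\end{proof}

\begin{remark}
The right-hand side of \eqref{cycle} has an intersection under a closure. Counter-example \ref{chaus} shows that this cannot be allowed in Theorem \ref{main2}.
\end{remark}

\section{The calculus of relations}\label{Relations}

A \emph{relational term} is built from relation variables and from the empty, diagonal and total relations by union, intersection, composition, opposite and closure. Every such term is expressed by a monadic formula in two free variables.

\begin{corollary}\label{calculus}
For relational terms $r$ and $s$, the following conditions are equivalent:
\begin{enumerate}
\item $r\le s$ holds for all binary relations on sets;
\item $r(x,y)\vdash s(x,y)$ in the full calculus;
\item $r\le s$ holds in every coherent category with universal closures;
\item $r\le s$ holds in every coherent category with closures satisfying Kleene's rule.
\end{enumerate}
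\end{corollary}

\begin{proof}
Theorem \ref{main} gives $(1)\Rightarrow(2)\Rightarrow(3)$, Proposition \ref{kleene} gives $(3)\Rightarrow(4)$, and the category of sets satisfies Kleene's rule.
\end{proof}

Conditions (3) and (4) each refer to a finite list of first-order axioms. In (4) the only axioms about closure are Kleene's, but they may be applied to relations on products of objects. We now show that this freedom is necessary. By \emph{Kleene's axioms} \cite{Kozen} for a unary operation $*$ on an algebra of relations we mean
$$\Delta\cup RR^*\le R^*,\qquad RS\le S\ \Rightarrow\ R^*S\le S,$$
and their mirror images.

\begin{c-example}\label{tiny}
There is a set $\mathcal A$ of binary relations on a set, closed under all the operations other than closure, with an operation $*$ that satisfies Kleene's axioms but not \eqref{cycle}. Hence \eqref{cycle} does not follow from Kleene's axioms and all the universal sentences without $*$ that are true of binary relations.
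\end{c-example}

\begin{proof}
The underlying set is $\mathbb Z\times\{0,1\}$. For an interval $I$ of $\mathbb Z$ containing $0$, put
$$M_I=\{((k,i),(l,j))\mid l-k\in I\},\qquad P_I=\Delta\cup\{((k,i),(l,j))\mid l-k\in I\setminus\{0\}\}.$$
We call $I$ the \emph{support} of these two relations. Let $\mathcal A$ consist of the empty relation, all the $M_I$, and the $P_I$ with $I$ \emph{finite}. It contains $\Delta=P_{\{0\}}$ and the total relation $M_{\mathbb Z}$, and it is closed under unions, intersections and opposites.

A composite of members with supports $I$ and $J$ lies between $P_{I+J}$ and $M_{I+J}$. It is invariant under translations and under the exchange of $0$ and $1$, so it equals one of the two. If $I+J$ is infinite, one factor is an $M$, and the composite is $M_{I+J}$. Thus $\mathcal A$ is closed under composition.

Put $\emptyset^*=\Delta^*=\Delta$. For any other $R\in\mathcal A$, with support $I$, put $R^*=M_{\langle I\rangle}$, where $\langle I\rangle$ is the submonoid of $\mathbb Z$ generated by $I$. Each $R^*$ is a preorder containing $R$, and $*$ commutes with opposites. It remains to check that $RS\le S$ implies $R^*S\le S$. This is clear if $R$ or $S$ is empty, and if $I=\{0\}$, when $R^*=R$. Otherwise the support $J$ of $S$ satisfies $I+J\subseteq J$, so it is infinite. Then $S=M_J$, and $R^*S=M_{\langle I\rangle+J}=S$.

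Finally take $R=P_{\{0,1\}}$. Then $R^*=M_{\mathbb N}$ and $(R^\circ)^*=M_{-\mathbb N}$. The left-hand side of \eqref{cycle} is $M_{\{0\}}\neq\Delta$, and the right-hand side is $\Delta^*=\Delta$.
\end{proof}

\section{Short exact sequences}\label{Exact}

Let $\D$ be a finite category, and consider the signature with one binary symbol $\rho_d$ for each sort $d$. A diagram $\D\to\PreOrd(\C)$ is a structure for this signature.

\begin{corollary}\label{diagrams}
Let $\C$ be a $\tau$-pretopos with universal closures, and let $\psi$ be monadic. If $\varphi$ implies $\psi$ in every diagram of finite preordered sets of shape $\D$, then it does so in every diagram $\D\to\PreOrd(\C)$.
\end{corollary}

\begin{proof}
Replace each $\rho_d$ in $\varphi$ and $\psi$ by the monadic formula defining
$$\tilde\rho_d=\Bigl(\bigcup_{f\colon c\to d}f(\rho_c)\Bigr)^*.$$
In any finite structure the $\tilde\rho_d$ form a diagram of preordered sets. The new implication therefore holds in all finite structures, and Theorem \ref{main} transfers it to $\C$. In a diagram of internal preorders one has $\tilde\rho_d=\rho_d$.
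\end{proof}

By Proposition \ref{recall}, the relations describing $\Z$-kernels, $\Z$-cokernels and torsion parts are all given by monadic formulas. So are meets, joins, images and inverse images of such relations. An inclusion between relations obtained by any combination of these operations can thus be checked on finite preordered sets. We end with a property of the torsion theory which holds by transfer, and which depends on universality.

\begin{Prop}\label{normal}
Let $\C$ be a $\tau$-pretopos with universal closures, and let $q\colon(B,\sigma)\to(Q,\tau)$ be a $\Z$-cokernel. Then $\eta_Qq\colon B\to F(Q)$ is the $\Z$-cokernel of its $\Z$-kernel, and so determines a short exact sequence in $\mathsf{Stab}(\C)$.
\end{Prop}

\begin{proof}
Let $q$ be the $\Z$-cokernel of $f\colon(A,\rho)\to(B,\sigma)$, and put $U=\sigma\cup f(\rho)^\circ$. The morphism $\eta_Qq$ is the quotient of $B$ by $E=U^*\cap(U^\circ)^*$, and the inverse image of the order of $F(Q)$ is $U^*$. Its $\Z$-kernel is $(B,K)$, where $K=\sigma\cap E=\sigma\cap(U^\circ)^*$.

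We have $f(\rho)\le\sigma\cap U^\circ\le K$, and hence $U\cap(U^\circ)^*\le K\cup K^\circ$. By Corollary \ref{calculus} the inclusion \eqref{cycle} holds in $\C$. Applied to $U$, it gives $E=(K\cup K^\circ)^*$. Moreover $f(\rho)^\circ\le K^\circ\le U^*$, so $U^*=(\sigma\cup K^\circ)^*$. Both assertions now follow from Proposition \ref{recall}.
\end{proof}

\begin{c-example}
In $\PreOrd(\mathsf{CHaus})$ there is a $\Z$-cokernel $q$ such that $\eta_Qq$ is not a $\Z$-cokernel.
\end{c-example}

\begin{proof}
Take $X$ and $R$ as in Counter-example \ref{chaus}. On $B=X\times\{0,1\}$ consider the closed partial orders
$$\rho=\Delta\cup\{((x,0),(x,1))\mid x\in X\}\ \le\ \sigma=\Delta\cup\{((x,0),(y,1))\mid x\mathrel Ry\}.$$
The $\Z$-cokernel of $(B,\rho)\to(B,\sigma)$ is the projection $q\colon(B,\sigma)\to Q=(X,R^*)$. Since $R\cap(R^\circ)^*=\Delta$, the $\Z$-kernel of $\eta_Qq$ is $(B,\rho)$. If $\eta_Qq$ were a $\Z$-cokernel, it would be the $\Z$-cokernel of its $\Z$-kernel, and $\eta_Q$ would be an isomorphism. But $\eta_Q$ collapses the segment $t=0$.
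\end{proof}

\end{document}
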